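\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\def\polylog{\operatorname{polylog}}
\def\poly{\operatorname{poly}}

\title{Fast Separators for Minor-Free Graphs by Growing Branch Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plotkin, Rao, and Smith proved that an $n$-vertex graph with no $K_h$-minor has a separator of size $O(h\sqrt{n\log n})$. Wulff-Nilsen showed how to find such a separator, or report a $K_h$-minor, in $O(\poly(h)n^{5/4+\epsilon})$ time, using dynamic spanners, a nested clustering, and dense distance graphs. We give a short proof of his theorem, for arbitrary vertex weights and with the whole trade-off between size and time. Our algorithm is deterministic, uses only graph searches and linked lists, and runs in $O(h^2n^{5/4}\log^{5/4}n)$ time. It adds one step to the algorithm of Plotkin, Rao, and Smith: each new branch set is grown until it is large, in an order that keeps its boundary small. As an application, we combine this step with a recent linear time algorithm for larger separators and obtain size $O(h\sqrt{n\log n})$ in $O(\poly(h)n\log n)$ time.
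\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges, and non-negative vertex weights $w$. A set $C\subseteq V$ is a \emph{separator} if $V\setminus C$ splits into two sets, each of weight at most $\frac23w(V)$, with no edge between them. A \emph{$K_h$-minor} of $G$ is a collection of $h$ disjoint non-empty vertex sets, called \emph{branch sets}, such that each induces a connected subgraph and every two are joined by an edge.

Planar graphs have separators of size $O(\sqrt n)$, by the theorem of Lipton and Tarjan~\cite{LT}. For graphs with no $K_h$-minor, Alon, Seymour, and Thomas~\cite{AST} obtained size $O(h^{3/2}\sqrt n)$, and Plotkin, Rao, and Smith~\cite{PRS} obtained $O(h\sqrt{n\log n})$. The time bounds of both algorithms are at least $n^{3/2}$.

Wulff-Nilsen~\cite[Theorem 3]{WN11} broke this bound while keeping the dependency on $h$ polynomial. For any $\ell=\Omega(\sqrt n/(h\sqrt{\log n}))$ and any constant $\epsilon>0$, his algorithm reports that $G$ has a $K_h$-minor or finds a separator of size $O(\ell h^2\log n)$, in time
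\begin{equation}\label{eq:WN}
O(h^2n^{3/2+\epsilon}/\sqrt\ell+h^4n\polylog n).
\end{equation}
The smallest $\ell$ gives size $O(h\sqrt{n\log n})$ in $O(h^{5/2}n^{5/4+\epsilon}+h^4n\polylog n)$ time. This is the theorem that we reprove. His later algorithms~\cite{WN14} are based on dynamic distance oracles.

More recently, Bonnet, Korhonen, Le, Li, and Masa\v{r}\'ik~\cite{BKLLM} found separators of size $O(h^{13}\sqrt n)$ in $O(h^{13}n)$ time, and Le and Spalding-Jamieson~\cite{LS} reached size $O(h\log h\sqrt n)$ in expected time $O(h^7(m+n))$. Both algorithms combine vertex reweighting, low-diameter decompositions, and a probabilistic construction of a minor. Neither gives size $O(h\sqrt{n\log n})$ once $\log h$ is much larger than $\sqrt{\log n}$. General approximation algorithms for separators offer another route, but they rest on fast flow computations; see the discussion in~\cite{BKLLM}. Following work of Le~\cite{Le}, the optimal size $O(h\sqrt n)$ was established by Conroy, Le, and Spalding-Jamieson~\cite{CLS} and by Lin~\cite{Lin}. These last results concern size rather than speed.

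\subsection{The algorithm of Plotkin, Rao, and Smith}
We outline the algorithm in~\cite{PRS}, since ours extends it. It keeps a set $U$ of unprocessed vertices and a clique minor outside $U$. In each round, it removes sparse cuts until $G[U]$ has small radius, and it discards the branch sets that no longer have a neighbor in $U$. It then takes from $U$ a tree on $O(s)$ vertices that is adjacent to all remaining branch sets, and this tree becomes a new branch set. Here $s\geq\sqrt{n\log n}$ is a parameter. If the minor never reaches $h$ branch sets, then $U$ eventually becomes light, and the cuts and branch sets form a separator of size $O(hs)$.

A round can be carried out in linear time, but it may remove only about $s$ vertices, so there may be about $n/s$ rounds. The data structures in~\cite{WN11} serve to make a round run in sublinear time.

\subsection{Our separator theorems}
We spend linear time on each round and reduce the number of rounds instead. A branch set need not be small, because only its vertices with a neighbor in $U$ have to enter the separator. Suppose we know a set $X$ such that all components of $G-X$ have at most $s$ vertices. We grow each new branch set until it contains $s$ vertices of $X$, and whenever it enters a component of $G-X$ we continue from there for as long as possible. Only one component is unfinished at any time, so the boundary stays $O(s)$. The number of rounds drops from $n/s$ to $|X|/s$. The same algorithm, run with a larger parameter, also produces $X$. For $s=\sqrt{n\log n}$, we get $|X|\approx hn^{3/4}$ and about $hn^{1/4}$ rounds, ignoring logarithms.

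This gives a deterministic algorithm with running time $O(n+h^{3/2}n^{3/2}\log n/\sqrt\ell)$, which is within~(\ref{eq:WN}) for all $h$, $\ell$, and $\epsilon$. The proof occupies Sections~\ref{sec:Layers}--\ref{sec:Main}. Its only outside ingredient is the standard bound on the number of edges of a minor-free graph, which we use at the end to eliminate $m$ from the running time.

Several of the ideas are not ours. Lemma~\ref{Lem:Layer} and Steps 1 and 2 below are those of~\cite{PRS}. Bootstrapping from large separators that are cheap to compute is the idea of~\cite{WN11}, and Lemma~\ref{Lem:Coarse} is a weak form of the clustering lemma there. Paying only for the boundary of a branch set goes back to~\cite{AST}, and branch sets are enlarged by breadth-first layers in~\cite{Le,CLS} to make the separator smaller. Our contribution is the growth rule of Step 3 and its use to bound the number of rounds.

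\subsection{Applications}
The applications in~\cite{WN11} to linear time separators, shortest paths, and maximum matching use the theorem above as a black box, so our proof supports them as well. We do not treat the separate result of that paper on shallow minors. In Section~\ref{sec:Applications}, we obtain $X$ from the algorithm in~\cite{BKLLM} instead and find a separator of size $O(h\sqrt{n\log n})$ in deterministic $O(\poly(h)n\log n)$ time. The main proof does not depend on that section.

\section{Definitions and Notation}
Graphs are simple and undirected, and are given by adjacency lists. We assume $n\geq2$ and $h\geq2$, since the other cases are trivial. Logarithms have base $2$, and arithmetic on weights takes constant time. We write $G[U]$ for the subgraph induced by $U\subseteq V$, $G-X$ for $G[V\setminus X]$, and $W$ for $w(V)$. The size $|H|$ of a graph $H$ is its number of vertices plus its number of edges.

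\section{Finding Thin Layers}\label{sec:Layers}
We first show that a breadth-first search soon reaches a layer that is small compared to both of its sides.

\begin{Lem}\label{Lem:Layer}
Let $v\in U\subseteq V$ and $0<\phi\leq1$. There is a partition $(I,L,R)$ of $U$ with $v\in I$ such that
\begin{enumerate}
\item no edge joins $I$ and $R$,
\item $|L|\leq\phi\min\{|I|,|R|\}$, and
\item $G[I]$ has a spanning tree rooted at $v$ of depth at most $3\log n/\phi$.
\end{enumerate}
Given $|U|$, we can find $I$, $L$, and the tree in $O(\sum_{u\in I}(1+\deg u))$ time.
\end{Lem}
\begin{proof}
Run breadth-first search from $v$ in $G[U]$. For $i\geq1$, let $I_i$ consist of the vertices at distance less than $i$ from $v$, let $L_i$ consist of those at distance exactly $i$, and let $R_i$ be the rest of $U$. Stop at the first $j$ for which $(I_j,L_j,R_j)$ satisfies property 2. This happens at the latest when $L_j$ is empty. Property 1 is clear, and the search scans only edges incident to $I_j$.

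For $1\leq i<j$, the layer $L_i$ is non-empty, so $a_i=|I_i|/|U\setminus I_i|$ lies in $[1/n,n]$. For $1\leq i\leq j-2$, the failure of property 2 gives
\[
\frac{a_{i+1}}{a_i}=\Bigl(1+\frac{|L_i|}{|I_i|}\Bigr)\Bigl(1+\frac{|L_i|}{|R_i|}\Bigr)>1+\phi\geq2^\phi .
\]
Hence $2^{\phi(j-2)}\leq n^2$, and the search tree on $I_j$ has depth $j-1\leq1+2\log n/\phi\leq3\log n/\phi$.
\end{proof}

\section{Growing Branch Sets}\label{sec:Grow}
The next lemma is the core of the proof. Its hypothesis on $X$ always holds for $X=V$, and in that case it is essentially the algorithm of Plotkin, Rao, and Smith.

\begin{Lem}\label{Lem:Grow}
Suppose we are given a vertex-weighted graph $G$, an integer $h$, a number $s\geq\sqrt{n\log n}$, and a set $X\subseteq V$ such that every component of $G-X$ has at most $s$ vertices. Then in $O(|G|(1+|X|/s))$ time we can find a $K_h$-minor of $G$ or a separator of size at most $10hs$.
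\end{Lem}
\begin{proof}
If $W=0$, output $\emptyset$, and if $hs\geq n$, output $V$. Otherwise put $\phi=hs/n<1$. The trees of Lemma~\ref{Lem:Layer} then have depth at most $3s/h$, because
\[
1\leq\frac{3\log n}{\phi}=\frac{3n\log n}{hs}\leq\frac{3s}{h}.
\]

\paragraph{The algorithm:}
We maintain a set $U$, initially $V$, and a collection $\mathcal M$ of branch sets, initially empty. The algorithm repeats the following round. It halts immediately if a deletion makes $w(U)\leq\frac23W$, and then outputs the separator described below.
\begin{enumerate}
\item \emph{Cut.} Apply Lemma~\ref{Lem:Layer} to $U$ and any $v\in U$. If $w(I)\leq w(R)$, delete $I\cup L$ from $U$ and repeat this step. Otherwise delete $R\cup L$ from $U$. Now $G[U]$ has a spanning tree rooted at $v$ of depth at most $3s/h$.
\item \emph{Connect.} Discard from $\mathcal M$ every set that has no neighbor in $U$. For each remaining set, choose one neighbor in $U$. Let $T$ consist of $v$ and the vertices on the tree paths from $v$ to these neighbors. Delete $T$ from $U$ and put $Q=T$.
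\item \emph{Grow.} While $|Q\cap X|<s$, choose an edge $xy$ with $x\in Q$ and $y\in U$, \emph{taking $x\notin T\cup X$ if possible}, and move $y$ from $U$ to $Q$. When the loop ends, add $Q$ to $\mathcal M$. If $|\mathcal M|=h$, output $\mathcal M$ and halt.
\end{enumerate}
An edge always exists in Step 3, since $G[Q\cup U]$ is the connected graph left by Step 1 and $U$ is non-empty until we halt. The set $Q$ is connected, and it is disjoint from and adjacent to every set that remains in $\mathcal M$. So if $\mathcal M$ is output, it is a $K_h$-minor.

\paragraph{Invariants:}
Call a vertex \emph{exposed} if it lies outside $U$ and has a neighbor in $U$. As $U$ only shrinks, a vertex outside $U$ that is not exposed never becomes exposed.

We claim that each set $Q$ has at most $6s$ exposed vertices, both while it grows and afterwards. The set $T$ consists of $v$ and at most $h-1$ paths from $v$, so $|T|\leq1+(h-1)3s/h\leq3s$. Step 3 adds at most $\lceil s\rceil\leq2s$ vertices of $X$. It remains to bound the set $Z$ of exposed vertices in $Q\setminus(T\cup X)$, and we show that $Z$ always lies in a single component of $G-X$. Initially $Z$ is empty, and a move along $xy$ adds no vertex to $Z$ except possibly $y$. If $Z$ was empty before the move, there is nothing to prove. Otherwise the rule in Step 3 chooses $x\in Z$, so $y$ lies either in $X$ or in the component of $G-X$ that contains $Z$. Thus $|Z|\leq s$, and the claim follows.

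Next, there are never more than $7hs$ exposed vertices in all. A side $I$ or $R$ deleted in Step 1 has none, and neither does a set discarded in Step 2. Every other vertex outside $U$ lies in a layer $L$, in a set of $\mathcal M$, or in the current $Q$. Each layer has at most $\phi$ times as many vertices as the side deleted with it. These sides are disjoint, so the layers have at most $\phi n=hs$ vertices together. The sets of $\mathcal M$ and the current $Q$ are at most $h$ in number, so they contain at most $6hs$ exposed vertices.

\paragraph{The separator:}
Suppose a deletion halts the algorithm. Let $U_0$ and $U_1$ be the set $U$ before and after it, so that $w(U_0)>\frac23W\geq w(U_1)$. Write $U_0\setminus U_1=J\cup Y$ as follows. In Step 1, $J$ is the deleted side and $Y=L$. In Steps 2 and 3, $J=\emptyset$ and $Y$ is $T$ or $\{y\}$. In every case $|Y|\leq3hs$, $w(J)\leq w(U_0)/2$, and no edge joins $J$ and $U_1$.

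We output the set $C$ consisting of $Y$ and the vertices that were exposed just before this deletion. It has size at most $10hs$. Each vertex of $B=V\setminus(U_1\cup C)$ either belongs to $J$, or lies outside $U_0$ and has no neighbor in $U_0$. Hence no edge joins $B$ and $U_1$, and
\[
w(B)\leq w(U_0)/2+(W-w(U_0))<\tfrac23W .
\]
So $C$ is a separator.

\paragraph{Running time:}
Every completed round deletes at least $s$ vertices of $X$ from $U$, so there are at most $1+|X|/s$ rounds. We check that each takes $O(|G|)$ time. Keep $U$ in a doubly linked list with membership flags, together with $|U|$ and $w(U)$. In Step 1, we can then compute $w(R)=w(U)-w(I)-w(L)$ without visiting $R$. Every search but the last is followed by the deletion of its set $I$, so the sets $I$ are disjoint and the step takes $O(|G|)$ time by Lemma~\ref{Lem:Layer}. Step 2 scans the edges once and marks a subtree. In Step 3, when a vertex $x$ joins $Q$, put its edges on one of two lists according to whether $x\in T\cup X$. Take the next edge from the preferred list if it is non-empty and from the other list otherwise, dropping edges whose other end is not in $U$. Each edge is listed at most twice. Finally, $C$ is computed in $O(|G|)$ time.
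\end{proof}

\section{Minor-free Graphs}\label{sec:Main}
We now use Lemma~\ref{Lem:Grow} twice, first to compute a small set $X$ and then to compute the separator.

\begin{Lem}\label{Lem:Coarse}
Let $\sqrt{n\log n}\leq s\leq n$ and $q=\sqrt{n/s}$. In $O(q|G|\log n)$ time we can find a $K_h$-minor of $G$ or a set $X$ of size $O(hn\log n/q)$ such that every component of $G-X$ has at most $s$ vertices.
\end{Lem}
\begin{proof}
Start with $X=\emptyset$. While $G-X$ has a component $H$ with $N>s$ vertices, apply Lemma~\ref{Lem:Grow} to $H$ with unit weights, with $N/q$ in the role of $s$, and with $V(H)$ in the role of $X$. This is allowed since
\[
(N/q)^2=N^2s/n\geq Ns^2/n\geq N\log N .
\]
The call takes $O(q|H|)$ time. If it finds a $K_h$-minor, we are done. Otherwise it returns a separator of $H$ of size at most $10hN/q$, which we add to $X$. Each resulting component of $H$ has at most $2N/3$ vertices, so every vertex and every edge of $G$ belongs to $O(\log n)$ of the graphs $H$. Summing over all $H$ gives both bounds.
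\end{proof}

\begin{theorem}\label{Thm:Main}
Given a vertex-weighted graph $G$, an integer $h$, and a number $s$ with $\sqrt{n\log n}\leq s\leq n$, a deterministic algorithm finds a $K_h$-minor of $G$ or a separator of size at most $10hs$ in $O(h|G|\sqrt{n/s}\,\log n)$ time.
\end{theorem}
\begin{proof}
Compute $X$ by Lemma~\ref{Lem:Coarse}, and then apply Lemma~\ref{Lem:Grow} to $G$ with the given weights. Since $n/s=q^2$, we have $|X|/s=O(hq\log n)$. Both stages therefore take $O(hq|G|\log n)$ time.
\end{proof}

To state the running time without $m$, we use the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho}: there is an absolute constant $c$ such that every $n$-vertex graph with more than $cnh\sqrt{\log h}$ edges has a $K_h$-minor.

\begin{Cor}\label{Cor:WN}
Given a vertex-weighted graph $G$, an integer $h$, and $\ell=\Omega(\sqrt n/(h\sqrt{\log n}))$, a deterministic algorithm reports that $G$ has a $K_h$-minor or finds a separator of size $O(\ell h^2\log n)$ in $O(n+h^{3/2}n^{3/2}\log n/\sqrt\ell)$ time. In particular, size $O(h\sqrt{n\log n})$ is obtained in $O(h^2n^{5/4}\log^{5/4}n)$ time.
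\end{Cor}
\begin{proof}
Put $s=\max\{\ell h\log n,\sqrt{n\log n}\}=\Theta(\ell h\log n)$. If $hs\geq n$, output $V$. Otherwise $h,s<n$. Read the edges, and report a $K_h$-minor as soon as there are more than $cnh\sqrt{\log h}$ of them. If this does not happen, then $|G|=O(hn\sqrt{\log n})$, and Theorem~\ref{Thm:Main} gives a minor or a separator of size $O(\ell h^2\log n)$ in time
\[
O\Bigl(h\cdot hn\sqrt{\log n}\cdot\sqrt{\frac{n}{\ell h\log n}}\cdot\log n\Bigr)=O\bigl(h^{3/2}n^{3/2}\log n/\sqrt\ell\bigr).
\]
For the last statement, take $\ell=\sqrt n/(h\sqrt{\log n})$.
\end{proof}

Corollary~\ref{Cor:WN} implies Theorem 3 and Corollary 2 of~\cite{WN11}.

\section{Applications}\label{sec:Applications}
The growth step can also turn a fast algorithm for larger separators into a fast algorithm for small ones. We use the following result of Bonnet et al.~\cite[Theorem 1]{BKLLM}. There are an $a=O(h^{13})$ and a deterministic $O(\poly(h)N)$ time algorithm that, given an $N$-vertex graph, correctly reports a $K_h$-minor or finds at most $a\sqrt N$ vertices whose removal leaves components with at most $2N/3$ vertices each.

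\begin{theorem}\label{Thm:NearLinear}
Given a vertex-weighted graph $G$ and an integer $h$, a deterministic algorithm reports that $G$ has a $K_h$-minor or finds a separator of size at most $10h\sqrt{n\log n}$ in $O(\poly(h)n\log n)$ time.
\end{theorem}
\begin{proof}
An \emph{elimination forest} of a graph is a rooted forest on its vertices in which one end of each edge of the graph is an ancestor of the other. Its \emph{height} is the largest number of vertices on a root-to-leaf path.

We first show that, at the cost of a factor $O(\log n)$ in time, the hypothesis on components in Lemma~\ref{Lem:Grow} can be replaced by a given elimination forest $F$ of $G-X$ of height at most $s$. That hypothesis was used only to prove $|Z|\leq s$. In Step 3, keep the preferred edges in a heap and choose one whose end $x$ is deepest in $F$. Then $Z$ always lies on one root-to-leaf path of $F$. Indeed, if $Z$ is non-empty before a move, then $x$ is its deepest vertex, and $y$ is in $X$, an ancestor of $x$, or a descendant of $x$. So again $|Z|\leq s$.

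Put $s=\sqrt{n\log n}$. As in Corollary~\ref{Cor:WN}, we may assume $|G|=O(\poly(h)n)$. We build $X$ and $F$ by nested dissection~\cite{LRT}. Apply the algorithm of Bonnet et al.\ to each component of $G$ and recurse on the components that remain, stopping if a minor is reported. Each vertex belongs to $O(\log n)$ graphs of the recursion, so this takes $O(\poly(h)n\log n)$ time. For each graph $H$ of the recursion, arrange its removed vertices in a path, and attach the trees of the remaining components below the last vertex of the path. If $H$ has $N$ vertices, this gives an elimination tree of $H$ of height at most $a\sqrt N\sum_{i\geq0}(2/3)^{i/2}\leq6a\sqrt N$.

Let $X$ be the union of the sets removed from those $H$ with $6a\sqrt N>s$. The components of $G-X$ are graphs of the recursion with $6a\sqrt N\leq s$, so their trees form the required forest $F$. Each set included in $X$ has size at most $a\sqrt N\leq6a^2N/s$, and hence $|X|=O(a^2n\log n/s)=O(a^2s)$. The modified Lemma~\ref{Lem:Grow} thus runs for $O(a^2)$ rounds, each of which takes $O(|G|\log n)$ time.
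\end{proof}

\end{document}
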